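\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\def\VEC#1#2#3{#1_{#2},\ldots,#1_{#3}}
\def\FL#1{\left\lfloor{#1}\right\rfloor}
\def\CL#1{\left\lceil{#1}\right\rceil}
\def\esub{\subseteq}
\def\eps{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Disjoint long cycles in digraphs:\\
Lichiardopol's conjecture beyond tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\baselineskip 16pt

\begin{abstract}
Lichiardopol's conjecture, whose proof was completed by Ma, West, and Yan, says
that tournaments with minimum outdegree $(q-1)k-1$ have $k$ disjoint cycles of
length $q$.  We prove for $k\ge2$ and $q\to\infty$ that \emph{every oriented
graph} with minimum outdegree $(\frac12+o(1))qk$ has $k$ disjoint cycles of
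length at least $q$.  More generally, a digraph with girth at least $g$ and
minimum outdegree $d$ has disjoint cycles of lengths at least $\VEC q1k$
whenever each $q_i$ lies between a constant and $(1-\eps)d$ and their sum is at
most $(1-\eps)\CL{g/2}d$.  Both upper bounds are asymptotically sharp for
every $g$.
\end{abstract}

\section{Introduction}

Our digraphs are finite and have no loops or repeated edges, and all paths and
cycles in them are directed.  ``Disjoint'' means vertex disjoint.  The
\emph{girth} of a digraph is the least length of a cycle in it.  An
\emph{oriented graph} is a digraph with no cycle of length $2$, and a
\emph{tournament} is an oriented graph in which any two vertices are adjacent.

The central problem about disjoint cycles in digraphs dates from 1981.

\begin{conjecture}[Bermond and Thomassen \cite{BT}]\label{ConjBT}
Minimum outdegree $2k-1$ forces $k$ disjoint cycles in a digraph.
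\end{conjecture}

The conjecture holds for $k\le3$ \cite{Thom,LPS} and for tournaments
\cite{BBT}.  Alon~\cite{Alon} gave the first linear bound,
Buci\'c~\cite{Bucic} improved it to $18k$, and recently Bang-Jensen, Wang, and
Wang~\cite{BWW} reached $(2+o(1))k$.  These general results do not control the
lengths of the cycles.  For tournaments, Lichiardopol~\cite{Lich} conjectured
that the lengths can be prescribed, and Ma, West, and Yan completed the proof.

\begin{theorem}[\rm\cite{MWY}]\label{ThMWY}
For $q\ge3$ and $k\ge1$, minimum outdegree $(q-1)k-1$ forces $k$ disjoint
cycles of length $q$ in a tournament.
\end{theorem}

They noted that about $qk/2$ is necessary and asked whether $(1-\eps)qk$ is
enough for large $q$.  They also discussed what remains true outside the class
of tournaments.  There exact lengths cannot be demanded: Alon~\cite{Alon}
constructed digraphs of arbitrarily large minimum outdegree having no two
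disjoint cycles of equal length.  However, the vertices of a cycle in a
tournament span cycles of all smaller lengths from $3$ up.  Hence
Theorem~\ref{ThMWY} is equivalent to a statement about cycles of length
\emph{at least} $q$, and in that form the problem makes sense in every digraph.
The existence of some sufficient outdegree follows from the theorem of
Albrechtsen and Steiner~\cite{AS} on disjoint cycles of distinct lengths.

We solve this problem asymptotically for all digraphs.  The lengths may
differ, and the answer depends on the girth.

\begin{theorem}\label{ThMain}
For $g\ge2$ and $0<\eps<1$, there exists $q_0$ with the following property.
Let $D$ be a digraph with girth at least $g$ and minimum outdegree at least
$d$.  If $\VEC q1k$ are integers such that
\[
q_0\le q_i\le(1-\eps)d\quad\text{for all $i$}
\qquad\text{and}\qquad
\sum_{i=1}^k q_i\le(1-\eps)\CL{g/2}d,
\]
then $D$ has disjoint cycles $\VEC C1k$ such that $C_i$ has length at least
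$q_i$.
\end{theorem}

There is no restriction on $k$ or on the number of vertices of $D$.  The case
$g=3$ gives the following.

\begin{corollary}\label{CorOr}
For $\eps>0$, there exists $q_0$ such that for $q\ge q_0$ and $k\ge2$, every
oriented graph with minimum outdegree at least $(\frac12+\eps)qk$ has $k$
disjoint cycles of length at least $q$.
\end{corollary}

For tournaments this answers the question of Ma, West, and Yan with the best
possible constant.  (When $k=1$, note that a tournament with minimum outdegree
$d$ has a strong component, and hence a cycle, with at least $2d+1$ vertices.)
It also shows for large $q$ that Lichiardopol's bound needs no completeness
hypothesis.

\begin{corollary}\label{CorLich}
If $q$ is sufficiently large and $k\ge1$, then every oriented graph with
minimum outdegree at least $(q-1)k-1$ has $k$ disjoint cycles of length at
least $q$.
\end{corollary}

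Here the case $k=1$ follows by considering the last vertex of a longest path.

Corollary~\ref{CorOr} is also related to Thomass\'e's conjecture that an
oriented graph with minimum outdegree $d$ has a path of length $2d$.  Cheng and
Keevash~\cite{CK} published the bound $3d/2$, Ren, Xue, and Yang~\cite{RXY}
obtained $(2-o(1))d$, and Brukhman~\cite{Bru} proved the conjecture.  With
$k=2$, Corollary~\ref{CorOr} yields two disjoint \emph{cycles} of length at
least $(1-o(1))d$ in every terminal strong component.  Joining them by a
shortest path recovers the bound $(2-o(1))d$.

Two standard constructions show that the hypotheses of Theorem~\ref{ThMain}
cannot be relaxed.  The first is of the type used in \cite{BM,CK}.  Let
$h=\CL{g/2}$.  Take $d+1$ vertices called hubs, and give each hub $h-1$ private
layers of $d$ vertices.  Add all edges from a hub to its first layer, from each
layer to the next, and from the last layer to the other hubs (when $h=1$, take
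the complete digraph).  Every cycle visits at least two hubs and has $h$
vertices per hub.  Thus the girth is at least $g$, and disjoint cycles cover at
most $h(d+1)$ vertices.  Since a cycle of length at least $q$ needs $\CL{q/h}$
hubs, the example also shows for $g\ge3$ that $q_0$ must grow as $\eps\to0$.

For the second construction, take a complete $d$-ary tree of depth $d+g-2$,
directed away from the root, and add edges from each leaf to its $d$ highest
ancestors.  Every cycle consists of a path in the tree and one added edge, so
its length is between $g$ and $d+g-1$.  Hence a single cycle much longer than
$d$ cannot be forced.

For undirected graphs, the corresponding questions start from the
Corr\'adi--Hajnal Theorem~\cite{CH} and El-Zahar's conjecture~\cite{EZ} that
minimum degree $\sum\CL{q_i/2}$ forces disjoint cycles of lengths $\VEC q1k$ in
a graph with $\sum q_i$ vertices.  Theorem~\ref{ThMain} is an asymptotic
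directed counterpart.  It gives no sharp bound for short cycles, so it does not
settle Conjecture~\ref{ConjBT}.

\section{Structure of the Proof}

When $uv$ is an edge, $v$ is a \emph{successor} of $u$ and $u$ is a
\emph{predecessor} of $v$.  We write $N^+(v)$ for the set of successors of $v$,
$d^+(v)$ for its size, and $\delta^+(D)$ for the minimum outdegree.  The
\emph{order} of a digraph is its number of vertices.  A \emph{$t$-core} is a
nonempty subdigraph with minimum outdegree at least $t$.  If a digraph has no
$t$-core, then repeatedly deleting a vertex of least outdegree lists its
vertices so that each has fewer than $t$ successors later in the list.

We derive Theorem~\ref{ThMain} from two theorems.  The first treats digraphs
whose order is polynomial in the outdegree.  It needs no upper bound on the
individual lengths.

\begin{theorem}\label{ThSmall}
For $h,C\in\mathbb N$ and $0<\eps<1$, there exists $q_0$ with the following
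property.  Let $G$ be a digraph with girth at least $2h-1$, minimum outdegree
at least $d$, and order at most $d^C$.  If $\VEC q1k$ are integers that are at
least $q_0$ and have sum at most $(1-\eps)hd$, then $G$ has disjoint cycles of
lengths at least $\VEC q1k$.
\end{theorem}

The second is a statement of Erd\H os--P\'osa type for digraphs of any order.
The set that it provides need not meet all long cycles, but its size is
polynomial.

\begin{theorem}\label{ThLarge}
There is an absolute constant $C$ such that the following holds for $q\ge4$ and
$k\ge1$.  If a digraph $D$ does not have $k$ disjoint cycles of length at least
$q$, then $D$ has a set $Z$ of at most $(qk)^C$ vertices such that $D-Z$ has no
$(q+18k)$-core.
\end{theorem}

We prove Theorem~\ref{ThSmall} in Sections~\ref{SecCost} and~\ref{SecSmall},
and Theorem~\ref{ThLarge} in Section~\ref{SecLarge}.  Apart from the Chernoff
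bound, we use two published results.

\begin{theorem}[Buci\'c \cite{Bucic}]\label{ThBucic}
Every digraph with minimum outdegree at least $18k$ has $k$ disjoint cycles.
\end{theorem}

\begin{theorem}[Erd\H os and P\'osa \cite{EP}]\label{ThEP}
If an undirected multigraph does not have $k$ disjoint cycles (counting loops
and pairs of parallel edges as cycles), then some set of $O(k\log 2k)$ vertices
meets all its cycles.
\end{theorem}

The next lemma is a form of the contraction argument of Thomassen~\cite{Thom}
and Alon~\cite{Alon}.

\begin{lemma}\label{LemContract}
Let $A$ be an acyclic digraph, and let $Z\esub B\esub V(A)$.  Suppose that the
vertices of $Z$ have outdegree $0$ and all others have outdegree $\kappa$.
There is an acyclic digraph $M$ with $B\esub V(M)\esub V(A)$ such that

(a) $|V(M)|\le(\kappa+1)|B|$, and each vertex of $M$ has the same outdegree as
in $A$;

(b) there are disjoint sets $I_v\esub V(A)-V(M)$ for $v\in V(M)$ such that for
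each edge $uv$ of $M$, some $u,v$-path in $A$ has all its internal vertices in
$I_v$.
\end{lemma}

\begin{proof}
Start with $M=A$ and all $I_v$ empty.  If a vertex outside $B$ has no
predecessor, then delete it.  If $uv$ is an edge such that $u\notin B$ and $u$
and $v$ have no common predecessor, then delete $u$, redirect the edges
entering $u$ to $v$, and add $I_u\cup\{u\}$ to $I_v$.  Both operations preserve
acyclicity, the outdegrees, and (b).

When neither applies, consider $v\in V(M)-B$.  Since $M$ is acyclic, some
predecessor $u$ of $v$ has no common predecessor with $v$.  Hence $u\in B$.
Thus every vertex outside $B$ is a successor of a vertex of $B$, which yields
(a).
\end{proof}

\begin{lemma}
Theorems~\ref{ThSmall} and~\ref{ThLarge} imply Theorem~\ref{ThMain}.
\end{lemma}

\begin{proof}
Let $h=\CL{g/2}$.  We may assume that $d$ is an integer and that every vertex
has outdegree exactly $d$.  Since $d\ge q_0$, we may take $d$ to be as large as
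needed in terms of $h$ and $\eps$.  Let
\[
q=\max_i q_i,\qquad \kappa=\FL{\eps d/2},\qquad h'=\CL{14h/\eps},\qquad T=2h'.
\]
Since $k\le hd/q_0$, we have $q+18k\le d-\kappa$ when $q_0\ge36h/\eps$.  We may
assume that $D$ does not have $k$ disjoint cycles of length at least $q$.  By
Theorem~\ref{ThLarge}, there is a set $Z$ of size $d^{O(1)}$ such that $D-Z$
has no $(d-\kappa)$-core.  In particular, $Z\ne\emptyset$.

Let $B_t$ be the set of vertices reachable from $Z$ by paths of length at most
$t$, and let $F=B_T-B_{T-1}$.  We have $|B_T|\le|Z|(d+1)^T=d^{O(1)}$, where the
exponent depends only on $h$ and $\eps$.

\medskip
{\bf Case 1:} {\it $D[B_{T-1}]$ has a $(d-\kappa)$-core.}
Since $\sum q_i\le(1-\eps/2)h(d-\kappa)$, Theorem~\ref{ThSmall} applies to this
core.

\medskip
{\bf Case 2:} {\it $D[B_{T-1}]$ has no $(d-\kappa)$-core.}
We trade outdegree for girth.  List $B_{T-1}$ so that each vertex has at least
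$\kappa$ successors that are earlier in the list or lie in $F$.  Call the edges
to these successors \emph{outward}; they form an acyclic digraph.  Similarly,
list $V(D)-Z$ so that each vertex has at least $\kappa$ successors that are
earlier in the list or lie in $Z$.  Keeping $\kappa$ such edges at each vertex
outside $Z$ yields an acyclic spanning subdigraph $A$.  Apply
Lemma~\ref{LemContract} with $B=B_T$ to obtain $M$, of order $d^{O(1)}$.

Color $Z$ red, and color the other vertices of $M$ red or blue, independently
and with equal probability.  By the Chernoff bound, with positive probability
each vertex of $B_{T-1}$ has at least $\kappa/3$ outward edges to red vertices,
and each vertex of $V(M)-Z$ has at least $\kappa/3$ successors in $M$ that are
blue or lie in $Z$.  Fix such a coloring.

Define a digraph $G$ whose vertices are the blue vertices and the red vertices
of $B_T$.  Each red vertex of $B_{T-1}$ keeps its outward edges to red
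vertices; these edges have \emph{type 1}.  Every other vertex of $G$ keeps its
edges in $M$ to vertices that are blue or lie in $Z$; these have
\emph{type 2}.  Thus $\delta^+(G)\ge\kappa/3\ge\eps d/7$.

The edges of each type form an acyclic digraph, so every cycle of $G$ uses both
types.  It can change from type 2 to type 1 only at a vertex of $Z$, and from
type 1 to type 2 only at a vertex of $F$.  It therefore contains a path of $D$
from $Z$ to $F$, and so $G$ has girth at least $T$.  Since
$\sum q_i\le hd\le\frac12h'\cdot\eps d/7$, Theorem~\ref{ThSmall} applies to $G$
with $h'$ in place of $h$ and $1/2$ in place of $\eps$.  In the resulting
cycles, replace each edge $uv$ of type 2 with a $u,v$-path through $I_v$.  This
yields disjoint cycles in $D$ that are at least as long.
\end{proof}

\section{Cheap Cycles and Paths}\label{SecCost}

Throughout this section and the next, fix $h\in\mathbb N$ and
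$0<\eta\le1/100$.  For a function $c$ on the vertices of a digraph $G$, we
write $c(X)$ for its sum over $X$ and $c(G)$ for its sum over $V(G)$.

The factor $\CL{g/2}$ comes from our first lemma.  Bang-Jensen, Wang, and
Wang~\cite{BWW} proved that if nonnegative real vertex weights give every cycle
weight at least $1$, then the total weight is at least $\delta^+(G)/2$.  We
follow their proof, observing that for integer weights it gives slightly more.

\begin{lemma}\label{LemInt}
If $y$ assigns nonnegative integers to the vertices of $G$ so that every cycle
has weight at least $2h-1$, then $y(G)\ge h\delta^+(G)$.
\end{lemma}

\begin{proof}
We use induction on the order.  Let $V=V(G)$ and $\delta=\delta^+(G)$; we may
assume $\delta\ge1$.  If $y(v)\ge h$ for some $v$, then apply the induction
hypothesis to $G-v$.  Hence we may assume $y\le h-1$, so $G$ has no $2$-cycle.
If $y(v)=0$, then delete $v$ and add all edges from its predecessors to its
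successors.  This creates no loop and keeps all outdegrees at least $\delta$,
and each new cycle corresponds to a closed walk in $G$ of the same weight.
Again the induction hypothesis applies.  Hence we may assume $1\le y\le h-1$.

Let $\lambda(a,v)$ be the least weight of an $a,v$-path, not counting $v$, and
let $B_a=\{v:\lambda(a,v)\le h-1\}$.  For $v\ne a$ we have
$\lambda(a,v)+\lambda(v,a)\ge2h-1$, so $v\in B_a$ implies $a\notin B_v$.
Therefore,
\[
\sum_a y(a)\sum_{v\in B_a-\{a\}}y(v)(h-y(v))\le\sum_v y(v)(h-y(v))\,y(V-B_v),
\]
and some vertex $a$ satisfies
\begin{equation}\label{EqRoot}
\sum_{v\in B_a-\{a\}}y(v)(h-y(v))\le(h-y(a))\,y(V-B_a).
\end{equation}
The successors of $a$ lie in $B_a$, so the left side is positive and
$B_a\ne V$.

For each of the $h-y(a)$ integers $t$ with $y(a)\le t\le h-1$, let
\[
U_t=\{v:\lambda(a,v)+y(v)\le t\},\qquad
S_t=\{v:\lambda(a,v)\le t<\lambda(a,v)+y(v)\}.
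\]
These are disjoint subsets of $B_a$, with $a\in U_t$, and all successors of
vertices of $U_t$ lie in $U_t\cup S_t$.  A vertex $v$ lies in $S_t$ for at most
$y(v)$ values of $t$.  By \eqref{EqRoot}, some $t$ satisfies
$\sum_{v\in S_t}(h-y(v))\le y(V-B_a)$, which yields $h|S_t|\le y(V-U_t)$.  The
induction hypothesis gives $y(U_t)\ge h(\delta-|S_t|)$.  Summing these
inequalities completes the proof.
\end{proof}

A \emph{cost function} assigns a nonnegative real number to each vertex.  The
cost of a cycle is the total cost of its vertices.  The cost of a path is the
total cost of its vertices \emph{other than the first}.  Let $\dist(x,u)$ be
the least cost of an $x,u$-path (infinite if there is none).

\begin{lemma}\label{LemMean}
If $G$ has girth at least $2h-1$ and $\delta^+(G)\ge K>0$, then for any cost
function $c$, some cycle has average cost at most $c(G)/(hK)$ per vertex.
\end{lemma}

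\begin{proof}
We may assume that the least average cost of a cycle is positive, and by
scaling that it equals $1$.  Give each edge $vw$ length $c(v)-1$.  No cycle has
negative length, so we may let $\phi(w)$ be the least length of a walk ending
at $w$.  Now $\phi(w)\le\phi(v)+c(v)-1$ for each edge $vw$.

For $\theta$ uniform in $[0,1)$, let
$y(v)=\FL{\phi(v)+c(v)+\theta}-\FL{\phi(v)+\theta}$.  The expectation of $y(v)$
is $c(v)$, so we can fix $\theta$ with $y(G)\le c(G)$.  Each edge $vw$
satisfies $y(v)\ge1+\FL{\phi(w)+\theta}-\FL{\phi(v)+\theta}$.  Summing around a
cycle shows that its weight under $y$ is at least its number of edges, which is
at least $2h-1$.  Lemma~\ref{LemInt} now yields $c(G)\ge hK$.
\end{proof}

The cycle given by Lemma~\ref{LemMean} may be short and hard to reach.  We next
obtain a path with nearly the same average cost, having prescribed length and
prescribed first vertex.

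\begin{lemma}\label{LemBall}
If $x\in V(G)$ and $r>0$, then the vertices $u$ with $\dist(x,u)\le r$ induce a
digraph having a $(\delta^+(G)-c(G)/r)$-core that contains $x$.
\end{lemma}

\begin{proof}
For $0\le t<r$, let $U_t=\{u:\dist(x,u)\le t\}$.  If a vertex of $U_t$ has a
successor $w$ outside $U_t$, then $\dist(x,w)-c(w)\le t<\dist(x,w)$.  For each
$w$ this confines $t$ to an interval of length $c(w)$.  Hence for some $t$
there are at most $c(G)/r$ such vertices $w$, and $G[U_t]$ is the desired core.
\end{proof}

\begin{lemma}\label{LemStep}
Let $G$ have girth at least $2h-1$, with $\delta^+(G)\ge K$ and
$c(G)\le\rho K$, where $\rho>0$.  If $j\ge1$ and $2j^2\le\eta K$, then every
vertex $x$ starts a path of length $j$ with cost at most
\[
\frac\rho\eta+\frac{\rho j}{(1-2\eta)h}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{LemBall}, there is a $(1-\eta)K$-core $H$ whose vertices $v$ all
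satisfy $\dist(x,v)\le\rho/\eta$.

Define functions $\VEC f0j$ on $V(H)$, starting with $f_0=0$.  Given $f_i$, let
$A_i(v)$ consist of $2j$ successors $w$ of $v$ in $H$ with the smallest values
of $c(w)+f_i(w)$, and let $f_{i+1}(v)$ be the largest of these $2j$ values.
Form $H'$ from $H$ by deleting the edges from $v$ to
$A_0(v)\cup\cdots\cup A_{j-1}(v)$, for all $v$.  We have
$\delta^+(H')\ge(1-2\eta)K$.  Each edge $vw$ of $H'$ satisfies
$f_{i+1}(v)\le c(w)+f_i(w)$ for $0\le i<j$.  Hence $f_j(v)$ is at most the cost
of any walk of length $j$ from $v$ in $H'$ (counting repeated visits, but not
the start).  Apply Lemma~\ref{LemMean} to $H'$, and average over the walks of
length $j$ around the resulting cycle.  We obtain a vertex $v$ with
$f_j(v)\le\rho j/((1-2\eta)h)$.

Let $P$ be a cheapest $x,v$-path.  If $P$ has length at least $j$, then its
first $j$ edges suffice.  Otherwise, extend $P$ by $j$ further vertices.  When
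the current end is $u$ and $i$ steps remain, move to an unused vertex of
$A_{i-1}(u)$.  One exists, since fewer than $2j$ vertices have been used.  The
added vertices cost at most $f_j(v)$, so the first $j$ edges of the extended
path suffice.
\end{proof}

The last lemma of this section will allow us to close a path into a cycle at
bounded cost.

\begin{lemma}\label{LemCenter}
Suppose that $\delta^+(G)\ge K>0$ and $c(G)\le\rho K$, where $\rho>0$.  If $G$
has no $0.9K$-core of total cost at most $\rho K/2$, then some vertex $z$
satisfies $\dist(x,z)\le20\rho$ for all $x\in V(G)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{LemBall}, for every $x$ the set $\{u:\dist(x,u)\le10\rho\}$ costs
more than $\rho K/2$.  Summing $c(x)c(u)$ over all such pairs yields a vertex
$z$ for which $\{x:\dist(x,z)\le10\rho\}$ costs more than $\rho K/2$.

For $10\rho\le t<20\rho$, the set $W_t=\{x:\dist(x,z)>t\}$ thus costs less than
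$\rho K/2$.  If a vertex of $W_t$ has a successor $w$ outside $W_t$, then
$\dist(w,z)\le t<\dist(w,z)+c(w)$.  For some $t$ there are at most $K/10$ such
vertices $w$.  Since $G[W_t]$ cannot be a $0.9K$-core, $W_t$ is empty.
\end{proof}

\section{The Case of Small Order}\label{SecSmall}

Here we prove Theorem~\ref{ThSmall}.  All digraphs in this section have girth
at least $2h-1$ and order at most $n$, where $n\ge2$.  The Chernoff bound and
the union bound give the following.

\begin{lemma}\label{LemSplit}
Let $\VEC p1m$ be positive numbers with sum at most $1$.  If
$p_i\delta^+(G)\ge12\eta^{-2}\ln n$ for all $i$, then there are disjoint sets
$\VEC V1m\esub V(G)$ such that every vertex $v$ has between
$(1-\eta)p_id^+(v)$ and $(1+\eta)p_id^+(v)$ successors in each $V_i$.
\end{lemma}

When each $p_i$ equals $1/m$, we call this \emph{splitting $G$ into $m$ parts}.

We will delete cheap paths and cycles one at a time, using the costs to protect
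vertices that have lost many successors.  The potential function for doing this
is taken from \cite{BWW}, as is the use of a random part to limit the loss in a
single step.

Let $p=(\ln n)/\eta$.  For $s>0$, call $G$ \emph{$s$-safe} if all outdegrees
are positive and $\sum_v(s/d^+(v))^p\le1$.  An $s$-safe digraph has minimum
outdegree at least $s$.  Conversely, if $\delta^+(G)\ge K>0$, then $G$ is
$(1-\eta)K$-safe, since $n(1-\eta)^p\le1$.  The \emph{standard cost} in an
$s$-safe digraph is defined by
\[
c(u)=\sum_{v:\,u\in N^+(v)}\left(\frac s{d^+(v)}\right)^{p+1}.
\]
It satisfies $c(G)\le s$, and $c(u)\le1$ for all $u$.

\begin{lemma}\label{LemSafe}
Let $G$ be $s$-safe, with standard cost $c$.  Let $X$ be a vertex set such that
$|N^+(v)\cap X|\le\eta d^+(v)/p$ for all $v$.  If $(1+2\eta)c(X)\le b<s$, then
$G-X$ is $(s-b)$-safe.
\end{lemma}

\begin{proof}
Let $y_v=(s/d^+(v))^p$ and $x_v=|N^+(v)\cap X|/d^+(v)$, so
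$\sum y_vx_v=c(X)/s$.  Since $px_v\le\eta$, we have
$(1-x_v)^{-p}\le(1-px_v)^{-1}\le1+(1+2\eta)px_v$.  Hence the sum to be bounded
is at most
\[
\left(1-\frac bs\right)^p\sum_v y_v\bigl(1+(1+2\eta)px_v\bigr)
\le\left(1-\frac bs\right)^p\left(1+\frac{pb}s\right)\le1.\qedhere
\]
\end{proof}

The next lemma will supply the very long cycles.

\begin{lemma}\label{LemPath}
There is a constant $c_1$, depending only on $h$ and $\eta$, such that if
$\delta^+(G)\ge K\ge c_1\ln n$, then every vertex of $G$ starts a path with at
least $(1-9\eta)hK$ vertices.
\end{lemma}

\begin{proof}
Let $j=\CL{2h/\eta^2}$ and $b=(1+7\eta)j/h$.  Choose $c_1$ so that
$s\ge\eta K$ implies $2j^2\le\eta s$ and $j+1\le\eta s/p$.

Suppose that the current digraph is $s$-safe with $s\ge\eta K$, and that the
next vertex of our path is to be $x$.  Apply Lemma~\ref{LemStep} with the
standard cost and $\rho=1$.  We obtain a path of length $j$ from $x$ whose
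vertex set $X$ satisfies
\[
c(X)\le1+\frac1\eta+\frac j{(1-2\eta)h}\le(1+4\eta)\frac jh.
\]
Append it to our path and delete $X$.  By Lemma~\ref{LemSafe}, the remaining
digraph is $(s-b)$-safe.  The last vertex of the path has a successor in it,
which we use as the next $x$.

Starting with $s=(1-\eta)K$, we complete at least $(1-2\eta)K/b$ steps.  Each
adds more than $j$ vertices, and $(1-2\eta)/(1+7\eta)\ge1-9\eta$.
\end{proof}

For cycles of moderate length, we need a cheap cycle rather than a cheap path.

\begin{lemma}\label{LemCycle}
There is a constant $c_2$, depending only on $h$ and $\eta$, such that the
following holds for $q\ge2$.  If $\delta^+(G)\ge K\ge c_2q^2\ln n$ and
$c(G)\le K$, then $G$ has a cycle with length at least $q$ and cost at most
$(1+5\eta)q/h+c_2$.
\end{lemma}

\begin{proof}
Let $m=\CL{1/\eta}$, let $J$ be the least integer with $(2/3)^J\le1/(50h)$, and
let $K_i=(0.8/m)^iK$.  Choose $i\in\{0,\ldots,J\}$ largest such that $G$ has a
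$K_i$-core $H$ with $c(H)\le(2/3)^iK_i$, and let $\rho=(2/3)^i$.  When $c_2$ is
large, $K_J$ is large enough for all the applications of
Lemmas~\ref{LemStep} and~\ref{LemSplit} below.

\medskip
{\bf Case 1:} {\it $i=J$.}
Split $H$ into $q$ parts, arranged cyclically, and keep only the edges from
each part to the next.  The resulting digraph has minimum outdegree at least
$K_J/(2q)$, and all its cycles have length at least $q$.  By
Theorem~\ref{ThBucic}, it has at least $K_J/(50q)$ disjoint cycles.  The
cheapest costs at most $50q\rho$, which is at most $q/h$.

\medskip
{\bf Case 2:} {\it $i<J$.}
Split $H$ into $m$ parts.  Let $X$ be the cheapest part, and let $W=V(H)-X$.
Put $K'=(1-\eta)K_i/m$ and $\rho'=\rho/(1-\eta)$.  Every vertex of $H$ has at
least $K'$ successors in $X$ and at least $(1-2\eta)K_i$ successors in $W$.
Also $c(X)\le\rho'K'$.

Since $0.9K'\ge K_{i+1}$ and $\rho'K'/2\le\frac23\rho K_{i+1}$, the choice of
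$i$ allows us to apply Lemma~\ref{LemCenter} to $H[X]$.  We obtain $z\in X$
such that every vertex of $X$ has a path to $z$ in $H[X]$ with cost at most
$20\rho'$.

Apply Lemma~\ref{LemStep} to $H[W\cup\{z\}]$, with $j=q$ and with
$\rho/(1-2\eta)$ in place of $\rho$.  This yields a path of length $q$ from $z$
whose other vertices lie in $W$.  Its last vertex has a successor in $X$ of
cost at most $\rho'$.  Move to that successor, and return to $z$ within $X$.
Since $\rho\le1$, the resulting cycle costs at most
\[
\frac q{(1-2\eta)^2h}+\frac2\eta+21\rho'\le(1+5\eta)\frac qh+\frac2\eta+42.
\qedhere
\]
\end{proof}

\bigskip
\noindent
{\bf Proof of Theorem~\ref{ThSmall}.}
Let $\eta=\eps/100$, $m=\CL{1/\eta}$, and $n=\FL{d^C}$.  Since $hd\ge q_0$, we
may take $d$ to be as large as needed, and $\ln n=O(\ln d)$.  Call an index $i$
\emph{high} if $q_i>d^{1/3}$ and \emph{low} otherwise.  Let $Q$ be the sum of
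$q_i$ over the low indices.

We use Lemma~\ref{LemSplit} to reserve $m+1$ sets for each high index $i$ and
one set $V_0$ for all the low indices, with the respective proportions
\[
p_i=\frac{(1+50\eta)q_i}{mhd}\qquad\text{and}\qquad
p_0=\frac{(1+50\eta)Q}{hd}+25\eta.
\]
The proportions sum to at most $(1+52\eta)(1-100\eta)+25\eta$, which is less
than $1$.  Each is $\Omega(d^{-2/3})$, so the lemma applies.

\medskip
{\bf High indices.}
Arrange the $m+1$ sets for $i$ cyclically.  Each induces a digraph with minimum
outdegree at least $(1-\eta)p_id$.  By Lemma~\ref{LemPath}, each of their
vertices starts a path within its own set having at least
$(1-10\eta)hp_id\ge q_i/m$ vertices.  Follow such a path, move to a successor
in the next set, follow such a path there, and continue until a vertex repeats.
The two visits to that vertex occur on different paths in the same set.  The
cycle between them therefore contains $m$ complete paths, so it has length at
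least $q_i$.

\medskip
{\bf Low indices.}
The digraph $G[V_0]$ is $s_0$-safe, where
\[
s_0=(1-\eta)^2p_0d\ge(1+11\eta)Q/h+\eta d.
\]
We treat the low indices in turn, deleting a cycle for index $i$ and reducing
the safety parameter by $(1+11\eta)q_i/h$.  Thus the current digraph $G'$ is
always $s$-safe with $s\ge\eta d$.

Let $c$ be the standard cost in $G'$.  Split $G'$ into $r$ parts, where
$r=\CL{2p/\eta}=O(\ln d)$, and let $Y$ be the cheapest part.  With
$K=(1-\eta)s/r$, we have $\delta^+(G'[Y])\ge K$ and $(1-\eta)c(Y)\le K$.  Since
$K=\Omega(d/\ln d)$ and $q_i\le d^{1/3}$, Lemma~\ref{LemCycle} applies to
$G'[Y]$ with the cost function $(1-\eta)c$.  When $q_0\ge c_2h/\eta$, it yields
a cycle of length at least $q_i$ whose vertex set $X$ satisfies
$c(X)\le(1+8\eta)q_i/h$.

Since $X\esub Y$, each vertex $v$ of $G'$ has at most $\eta d^+(v)/p$
successors in $X$, with outdegrees taken in $G'$.  Hence Lemma~\ref{LemSafe}
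applies with $b=(1+11\eta)q_i/h$, and the process continues.
\hfill$\blacksquare$

\section{The Case of Large Order}\label{SecLarge}

Here we prove Theorem~\ref{ThLarge}.  Fix $q\ge4$.  Call a cycle \emph{short}
if its length is less than $q$ and \emph{long} otherwise.  If we could destroy
all short cycles by deleting few edges at each vertex, then
Theorem~\ref{ThBucic} would finish the proof.  The obstacle is a long cycle
whose edges all lie on short cycles.  We control such cycles by passing to an
undirected graph.

For a digraph $G$, let $G^*$ be the union of its short cycles.  Let $\Gamma(G)$
be the undirected graph whose vertices are the short cycles of $G$, two being
adjacent when they share a vertex.  A short cycle cannot meet $q$ disjoint
cycles, so $\Gamma(G)$ has no induced $K_{1,q}$.

In an undirected graph, a \emph{long hole} is an induced cycle with at least
$q$ vertices.  Two subgraphs are \emph{anticomplete} if they are disjoint and
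no edge joins them.  We write $N[Y]$ for the set consisting of $Y$ and all
neighbors of its vertices.

\begin{lemma}\label{LemHoleCycle}
If $\VEC S1m$ form a long hole in $\Gamma(G)$, in this order, then their union
contains a long cycle.
\end{lemma}

\begin{proof}
Take subscripts modulo $m$, and start at a vertex of $S_0\cap S_1$.  In stage
$i$, follow $S_i$ from the current vertex until first reaching $S_{i+1}$.  The
vertices visited in stage $i$, excluding the last, form a nonempty subset of
$V(S_i)-V(S_{i+1})$.  Since the hole is induced, these subsets are pairwise
disjoint for any $m$ consecutive stages.  Hence the first repeated vertex
closes a cycle of length at least $m$.
\end{proof}

\begin{lemma}\label{LemCycleHole}
If $G^*$ has a long cycle, but none of length at most $4q^3$, then $\Gamma(G)$
has a long hole.
\end{lemma}

\begin{proof}
Let $C$ be a shortest long cycle in $G^*$, with vertices $\VEC x0{m-1}$ in
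order.  Let $S_i$ be a short cycle containing $x_ix_{i+1}$, with subscripts
modulo $m$, and let $\Lambda=2q^2$.

We claim that if $S_i$ meets $S_j$, then one of the two segments of $C$ between
$x_i$ and $x_j$ has length less than $\Lambda$.  Suppose not, and let $A$ be
the segment from $x_i$ to $x_j$.  In $S_i\cup S_j$ there is an $x_j,x_i$-path
of length less than $2q$.  Cut this path at its vertices in $A$.  Some piece
ends at least $\Lambda/(2q)=q$ steps earlier on $A$ than it starts.  With part
of $A$, that piece forms a long cycle in $G^*$ shorter than $C$.  This proves
the claim.

Let $t=(q+3)\Lambda$, so $m\ge t+\Lambda$.  Let $P$ be an induced path in
$\Gamma(G)$ from $S_0$ to $S_t$ using only cycles among $\VEC S0t$.  Label each
vertex of $P$ with one of its subscripts in $\{0,\ldots,t\}$, using $0$ and $t$
for the ends.  By the claim, consecutive labels differ by less than $\Lambda$.
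Let $b$ be the first vertex of $P$ with label above $t-\Lambda$, and let $a$ be
the last vertex before $b$ with label below $\Lambda$.  The path $I$ strictly
between $a$ and $b$ has at least $q$ vertices, all with labels in
$[\Lambda,t-\Lambda]$.  By the claim, $I$ is anticomplete to $\{\VEC Stm\}$.
Since $S_m=S_0$, the set $(V(P)-V(I))\cup\{\VEC Stm\}$ induces a connected
graph.  A shortest $a,b$-path in it forms a long hole with $I$.
\end{proof}

The next lemma is proved by the ear method of Simonovits~\cite{Sim}.  Induced
versions of the Erd\H os--P\'osa Theorem are due to Ahn, Gollin, Huynh, and
Kwon~\cite{AGHK}; see also \cite{Cz} for long holes.  We do not claim the lemma
as new, but we include a proof of the case that we need.

\begin{lemma}\label{LemHoles}
If a graph $\Gamma$ has no induced $K_{1,q}$ and does not have $k$ pairwise
anticomplete long holes, then there is a set $Y$ of $(qk)^{O(1)}$ vertices such
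that $\Gamma-N[Y]$ has no long hole.
\end{lemma}

\begin{proof}
Since $\Gamma$ has no induced $K_{1,q}$, the closed neighborhood of a vertex
contains at most $2q$ vertices of any hole or any induced union of disjoint
paths.  Take a maximal family of pairwise anticomplete long holes with at most
$25q^5$ vertices each.  Put their vertices in $Y$, and delete their closed
neighborhoods.  We may now assume that every long hole has more than $25q^5$
vertices.

We grow an induced subgraph $H$ and a set $X\esub V(H)$, both initially empty.
Every vertex of $H-X$ will have degree $2$ in $H$, and every component of $H-X$
will be a path with at least $q$ vertices, called a \emph{thread}.  Let $F$ be
the multigraph whose vertices are the components of $H[X]$ and whose edges are
the threads.  Each cycle of $F$ yields a long hole: take one of its threads,
and close it by a shortest path through the part of $H$ corresponding to the
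rest of the cycle.  Disjoint cycles yield anticomplete holes, so $F$ does not
have $k$ disjoint cycles.

Let $B$ be the set of vertices of $H$ within distance $q$ of $X$ in $H$.  If
$\Gamma-N[B]$ has no long hole, then we stop.  Otherwise, let $\Gamma_1$ be the
subgraph induced by $(V(\Gamma)-N[B])\cup(V(H)-B)$, and let $K$ be a shortest
long hole in $\Gamma_1$.  Call a vertex $u$ of $K$ \emph{attached} if
$u\in N[V(H)]$.  The \emph{feet} of $u$ are its neighbors in $H$ if
$u\notin V(H)$; otherwise $u$ is its own only foot.  All feet lie in $H-B$,
which is a union of subpaths of distinct threads.  Let $L=4q^2$.

An \emph{ear} is a segment $Q$ of $K$ whose ends $u$ and $v$ are attached and
lie outside $H$, whose internal vertices are not attached, and such that

(i) $Q$ has at least $q$ internal vertices, or

(ii) $Q$ has fewer than $q$ internal vertices, and among the feet of $u$ and
$v$ there are two at distance more than $L$ (possibly infinite) in $H-B$.

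\noindent
We allow $u=v$, in which case $Q$ is a single vertex or all of $K$.

\medskip
{\bf Case 1:} {\it No vertex of $K$ is attached.}
Add $K$ to $H$, and add one vertex of $K$ to $X$.  This adds a vertex with a
loop to $F$.

\medskip
{\bf Case 2:} {\it There is an ear $Q$.}
Let $S$ be the set of feet of its ends, so $|S|\le4q$.  Add to $X$ the set $S$
and all components of $H-X-S$ with fewer than $q$ vertices.  Since $S$ avoids
$B$, each such component lies between two feet.  The added vertices thus form
at most $4q$ subpaths of $H-B$, called \emph{blocks}, with at most $L$ vertices
in total.  So far we have only subdivided edges of $F$, with the blocks as new
vertices.

Now add $Q$ to $H$.  Under (i), add its ends to $X$; this adds an edge to $F$
and does not increase the number of vertices.  Under (ii), add all of $Q$ to
$X$; this merges at least two blocks and keeps the number of edges.  In either
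case $|E(F)|-|V(F)|$ increases.  The old vertices of $F$ keep their degrees,
and the new ones have degree at most $8q+2$.

\medskip
{\bf Case 3:} {\it Some vertex of $K$ is attached, but there is no ear.}
We show that this cannot happen.  Let $\VEC u1m$ be the attached vertices in
cyclic order.  If $u_i\in V(H)$, then both its neighbors on $K$ are attached.
Since there is no ear of type (i), fewer than $q$ vertices lie between
consecutive attached vertices, so $m>25q^4$.

Any foot of $u_i$ is within distance $L$ in $H-B$ of any foot of $u_{i+1}$.  If
neither vertex is in $H$, then this holds because there is no ear of type (ii).
If both are in $H$, then they are adjacent.  If exactly one is in $H$, then it
is a foot of the other, and the other alone is not an ear of type (ii).

Hence all feet lie on one component $P$ of $H-B$.  Let $a_i$ be the position on
$P$ of a chosen foot of $u_i$, and let $r=\FL{m/2}\ge12q^4$.  The numbers
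$a_{i+r}-a_i$ sum to $0$, and consecutive ones differ by at most $2L$.  Thus
$|a_{i+r}-a_i|\le L$ for some $i$.  It follows that $u_i$ and $u_{i+r}$ are
joined in $\Gamma_1$ by a path $R$ with at most $L+3$ vertices.

Both segments of $K$ between $u_i$ and $u_{i+r}$ have length at least $r$.  At
most $2q(L+3)\le9q^3$ vertices of $K$ lie in $N[V(R)]$.  Since
$r\ge9q^3(q+1)$, the first segment contains a maximal subpath $I$ avoiding
$N[V(R)]$ that has at least $q$ vertices.  Let $a$ and $b$ be the vertices just
before and after $I$ on $K$.  A shortest $a,b$-path within $V(R)\cup\{a,b\}$
forms a long hole with $I$.  This hole lies in $\Gamma_1$ and has at most
$|V(I)|+L+5$ vertices, while $K$ has at least $|V(I)|+r+1$.  This contradicts
the choice of $K$.

\medskip
Case 1 occurs fewer than $k$ times, since the holes that it adds are pairwise
anticomplete, and it does not change $|E(F)|-|V(F)|$.  The maximum degree of
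$F$ is always at most $8q+2$, so Theorem~\ref{ThEP} yields
$|E(F)|-|V(F)|\le O(qk\log2k)$.  This bounds the number of times that Case 2
occurs.  Each step adds $O(q^2)$ vertices to $X$, and
$|B|\le|X|+2q|E(F)|\le|X|+q(8q+2)|X|$.  Hence the process stops with
$|B|\le(qk)^{O(1)}$, and we add $B$ to $Y$.
\end{proof}

\bigskip
\noindent
{\bf Proof of Theorem~\ref{ThLarge}.}
Let $Z_0$ be the set of vertices covered by a maximal family of disjoint cycles
with lengths between $q$ and $4q^3$.  The family has fewer than $k$ members, so
$|Z_0|<4q^3k$.  By Lemma~\ref{LemHoleCycle}, the graph $\Gamma(D-Z_0)$ does not
have $k$ pairwise anticomplete long holes.  Let $Y$ be the set of short cycles
given by Lemma~\ref{LemHoles}, and let $Z$ consist of $Z_0$ and the vertices of
these cycles.  Thus $|Z|\le(qk)^{O(1)}$.

Let $G=D-Z$.  Since $\Gamma(G)=\Gamma(D-Z_0)-N[Y]$, this graph has no long
hole.  By Lemma~\ref{LemCycleHole} and the choice of $Z_0$, the digraph $G^*$
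has no long cycle.  Hence $G^*$ has no $(q-1)$-core, because the last vertex of
a longest path in such a core would close a long cycle.  We can therefore make
$G^*$ acyclic by deleting at most $q-2$ edges leaving each vertex.  Deleting
the same edges from $G$ destroys all its short cycles.

If $G$ had a $(q+18k)$-core, then what remains would have an $18k$-core.  By
Theorem~\ref{ThBucic} it would have $k$ disjoint cycles, all of them long,
contrary to the hypothesis.
\hfill$\blacksquare$

\bigskip
We need the lengths to be large for two reasons.  Closing a path in
Lemma~\ref{LemCycle} has a constant cost, and Theorem~\ref{ThLarge} loses $18k$
in the outdegree.  Neither loss is negligible when $q$ is fixed, and then the
answer is really different: the first construction in the Introduction shows
that oriented graphs need minimum outdegree at least $\CL{q/2}k-1$ to force $k$
disjoint cycles of length at least $q$.  We do not know whether
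$(\CL{q/2}+o(1))k$ suffices for every fixed $q\ge3$ as $k\to\infty$.  For $q=3$
it does, by the theorem of Bang-Jensen, Wang, and Wang~\cite{BWW}.

\end{document}
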